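# The testing preorder is a simulation: a short proof for finite probabilistic processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, van Glabbeek, Hennessy and Morgan proved that, for finite probabilistic CSP with silent moves, may testing coincides with simulation and must testing with failure simulation. We give a direct proof that treats both cases at once. A minimax argument shows that the testing preorder itself satisfies the clauses of a simulation. The only outside result used is the separating hyperplane theorem in $\mathbb R^n$. We also derive the modal characterisations and the complete axiomatisations.

## 1. Introduction

### Previous results

Wang Yi and Larsen [6] defined may and must testing for processes with both nondeterministic and probabilistic choice. They asked for alternative characterisations and for axiomatisations. Jonsson and Yi [9] characterised may testing by a simulation in the absence of silent moves. Segala [7] characterised testing with countably many success actions, and Lynch, Segala and Vaandrager [8] identified the resulting may preorder with a simulation preorder.

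Deng, van Glabbeek, Hennessy and Morgan [1] solved both problems for finite processes with silent moves. Their completeness proof follows the chain

> testing → action-based testing → vector-based testing → modal logic → simulation.

The second step is the main theorem of a separate paper [3], connected to [1] through a theory of resolutions. The third step builds a vector-valued characteristic test for every formula. The fourth builds a characteristic formula for every process.

Their soundness proof extends [2]. It uses precongruence for parallel composition and, in the must case, a second notion of failure simulation whose transitions avoid success states.

The theorem was later extended to finite-state recursive processes [4] and, along essentially the same chain, to a probabilistic π-calculus [5]. I know of no earlier proof that avoids this chain.

### What is new

The theorems below are those of [1], with no added hypotheses. The contribution is a proof of the coincidence of testing and simulation that uses none of the intermediate notions just listed.

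The idea is an exchange of quantifiers. Suppose one process is below another in the testing preorder, and the lower one makes a move. Testing shows that *for every continuation test, some response* of the upper process does at least as well. Simulation requires *one response that works for every test*. Tests are closed under probabilistic choice and responses are closed under mixtures, so minimax supplies that response.

Soundness is one induction (Lemma 2), and completeness rests on one proposition (Proposition 5). Sections 5 and 6 then derive the results on logic and axioms.

Several ingredients are borrowed. The splitting argument in Proposition 5(c) adapts the classical argument behind the theorems of Blackwell [10] and Strassen [11]. Separating hyperplanes were already applied to testing in [3], to compare sets of outcome vectors. Our three test shapes are scalar versions of shapes used in [1]. The characteristic formulae and the outline of the axiomatic argument also come from [1].

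## 2. Definitions and statement

The definitions are those of [1].

**Processes.** Fix a finite set $\mathit{Act}$ of visible actions $a,b,\dots$ and a silent action $\tau\notin\mathit{Act}$. The processes $P$ and states $s$ of pCSP are

$$P::=s\mid P\oplus_pP,\qquad s::=\mathbf 0\mid a.P\mid P\sqcap P\mid s\,\Box\,s\mid s\,|_A\,s,$$

where $0<p<1$ and $A\subseteq\mathit{Act}$.

A process denotes a finitely supported distribution on states. A state denotes its point mass, and $P\oplus_pQ$ denotes $pP+(1-p)Q$. We use the same symbol for a process and its distribution, and extend $\Box$ and $|_A$ bilinearly. An empty external choice is $\mathbf 0$.

Transitions lead from states to distributions. They are given by these rules and their mirror images:

- $a.P\xrightarrow{a}P$ and $P\sqcap Q\xrightarrow{\tau}P$.
- If $s\xrightarrow{a}\Delta$, then $s\,\Box\,u\xrightarrow{a}\Delta$. If $s\xrightarrow{\tau}\Delta$, then $s\,\Box\,u\xrightarrow{\tau}\Delta\,\Box\,u$.
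- If $s\xrightarrow{\alpha}\Delta$ and $\alpha\notin A$, then $s|_Au\xrightarrow{\alpha}\Delta|_Au$.
- If $s\xrightarrow{a}\Delta$, $u\xrightarrow{a}\Theta$ and $a\in A$, then $s|_Au\xrightarrow{\tau}\Delta|_A\Theta$.

Each state has finitely many transitions, and their targets are supported on strictly smaller terms.

**Tests.** A test $T$ is a process that may also use a fresh success action $\omega$ as a prefix. The rules treat $\omega$ like a visible action, but $\omega\notin\mathit{Act}$. We abbreviate $\omega.\mathbf 0$ to $\omega$. Define

$$V(x)=\begin{cases}\{1\}&\text{if }x\xrightarrow{\omega},\\ \{0\}&\text{if }x\text{ has no transition},\\ \bigcup_{x\xrightarrow{\alpha}\Phi}V(\Phi)&\text{otherwise,}\end{cases}\qquad V(\Phi)=\Big\{\sum_x\Phi(x)r_x: r_x\in V(x)\Big\}.$$

The outcome set $\mathcal A(T,P)=V(T|_{\mathit{Act}}P)$ is finite and nonempty. The Hoare and Smyth orders used in [1] therefore just compare maxima and minima:

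- $P\sqsubseteq_{\rm may}Q$ iff $\max\mathcal A(T,P)\le\max\mathcal A(T,Q)$ for all $T$.
- $P\sqsubseteq_{\rm must}Q$ iff $\min\mathcal A(T,P)\le\min\mathcal A(T,Q)$ for all $T$.

**Simulations.** A *mixture* is a finite convex combination. For a relation $\mathcal R$ from states to distributions, write $\Delta\mathrel{\overline{\mathcal R}}\Theta$ if there are mixtures $\Delta=\sum p_is_i$ and $\Theta=\sum p_i\Theta_i$ with $s_i\mathrel{\mathcal R}\Theta_i$. The $s_i$ need not be distinct. Transitions are lifted to distributions in this way.

Let $\Rightarrow$ be the reflexive transitive closure of the lifting of "$s\xrightarrow{\tau}\Delta$ or $\Delta=s$". Let $\overset{\tau}{\Rightarrow}$ be $\Rightarrow$, and let $\overset{a}{\Rightarrow}$ be the composite $\Rightarrow\xrightarrow{a}\Rightarrow$.

Lifted relations are closed under mixtures. So are these weak transitions, because sequences of steps can be padded with idle steps to a common length.

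A state *refuses* $X\subseteq\mathit{Act}$ if it has no transition labelled in $X\cup\{\tau\}$. A distribution refuses $X$ if every state in its support does.

A relation $\mathcal R$ is a *simulation* if $s\mathrel{\mathcal R}\Theta$ and $s\xrightarrow{\alpha}\Delta$ imply $\Theta\overset{\alpha}{\Rightarrow}\Theta'$ for some $\Theta'$ with $\Delta\mathrel{\overline{\mathcal R}}\Theta'$. It is a *failure simulation* if, in addition, whenever $s\mathrel{\mathcal R}\Theta$ and $s$ refuses $X$, some $\Phi$ with $\Theta\Rightarrow\Phi$ refuses $X$. Let $\lhd_S$ and $\lhd_{FS}$ be the largest such relations, and define:

- $P\sqsubseteq_SQ$ iff $Q\Rightarrow\Theta$ and $P\mathrel{\overline{\lhd_S}}\Theta$ for some $\Theta$.
- $P\sqsubseteq_{FS}Q$ iff $P\Rightarrow\Theta$ and $Q\mathrel{\overline{\lhd_{FS}}}\Theta$ for some $\Theta$.

**Logic.** The logic $\mathcal F$ has finite, possibly empty, conjunctions and three further constructs:

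- $\Delta\models\langle a\rangle\varphi$ iff $\Delta\overset{a}{\Rightarrow}\Delta'$ for some $\Delta'\models\varphi$.
- $\Delta\models\bigoplus_ip_i\varphi_i$ iff $\Delta\Rightarrow\sum_ip_i\Delta_i$ for some $\Delta_i\models\varphi_i$. Here $(p_i)$ is a finite probability vector.
- $\Delta\models\mathbf{ref}(X)$ iff $\Delta\Rightarrow\Delta'$ for some $\Delta'$ refusing $X$.

The logic $\mathcal L$ omits $\mathbf{ref}$.

**Theorem 1.** *For all pCSP processes $P$ and $Q$:*

1. *$P\sqsubseteq_{\rm may}Q$ iff $P\sqsubseteq_SQ$ iff every $\mathcal L$-formula true of $P$ is true of $Q$.*
2. *$P\sqsubseteq_{\rm must}Q$ iff $P\sqsubseteq_{FS}Q$ iff every $\mathcal F$-formula true of $Q$ is true of $P$.*

## 3. Payoffs and soundness

Fix one of two modes. The mode determines a payoff $v$, two constants $w$ and $d$, and the meanings of "simulation" and "formula".

| mode | $v(T,\Delta)$ | $w$ (success) | $d$ (deadlock) | simulation, $\lhd$ | logic |
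|---|---|---|---|---|---|
| may | $\max\mathcal A(T,\Delta)$ | 1 | 0 | simulation, $\lhd_S$ | $\mathcal L$ |
| must | $1-\min\mathcal A(T,\Delta)$ | 0 | 1 | failure simulation, $\lhd_{FS}$ | $\mathcal F$ |

Write

$$\Delta\preceq\Theta\quad\text{iff}\quad v(T,\Delta)\le v(T,\Theta)\text{ for all tests }T.$$

This preorder is $\sqsubseteq_{\rm may}$ in may mode and the converse of $\sqsubseteq_{\rm must}$ in must mode. Theorem 1 therefore follows from the equivalence, in each mode, of three statements:

- **(T)** $\Delta\preceq\Theta$.
- **(S)** $\Theta\Rightarrow\Theta'$ and $\Delta\mathrel{\overline\lhd}\Theta'$ for some $\Theta'$.
- **(L)** Every formula true of $\Delta$ is true of $\Theta$.

By the definition of $V$, we have $v(\Gamma,\Delta)=\sum_{t,s}\Gamma(t)\Delta(s)v(t,s)$, where $t$ ranges over test states. If $t\xrightarrow{\omega}$, then $v(t,s)=w$. Otherwise

$$v(t,s)=\max\Big(\{v(\Gamma,s):t\xrightarrow{\tau}\Gamma\}\cup\{v(t,\Delta):s\xrightarrow{\tau}\Delta\}\cup\{v(\Gamma,\Delta):t\xrightarrow{a}\Gamma,\ s\xrightarrow{a}\Delta\}\Big),\tag{1}$$

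with $\max\emptyset=d$.

Let $E$ be the vector space of finitely supported real functions on process states. We extend every real function on states, including $v(T,\cdot)$, linearly to $E$. The *mass* of $\mu\in E$ is $m(\mu)=\sum_s\mu(s)$. We need three facts.

- **(F1)** *If $\Theta\Rightarrow\Phi$, then $\Phi\preceq\Theta$.* For a step $s\xrightarrow{\tau}\Delta$, either $v(t,\Delta)\le v(t,s)$ by (1), or both values are $w$. Now average and iterate.
- **(F2)** *The functionals $v(T,\cdot)$ form a convex set.* This is because tests are closed under $\oplus_p$.
- **(F3)** *This set contains $0$ and $m$.* On every state, the test $\omega$ pays $w$ and, by induction, the test $\mathbf 0$ pays $d$.

**Lemma 2 (soundness).** *If $s\lhd\Theta$, then $s\preceq\Theta$. Hence (S) implies (T).*

*Proof.* We show $v(t,s)\le v(t,\Theta)$ by induction on the sum of the sizes of $t$ and $s$. If $t\xrightarrow{\omega}$, both sides are $w$. Otherwise we bound each entry of (1). In each case the first inequality is the induction hypothesis, averaged. The others come from (F1) or from (1), averaged.

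- If $t\xrightarrow{\tau}\Gamma$, then $v(\Gamma,s)\le v(\Gamma,\Theta)\le v(t,\Theta)$.
- If $s\xrightarrow{\tau}\Delta$, choose $\Theta\Rightarrow\Theta'$ with $\Delta\mathrel{\overline\lhd}\Theta'$. Then $v(t,\Delta)\le v(t,\Theta')\le v(t,\Theta)$.
- If $t\xrightarrow{a}\Gamma$ and $s\xrightarrow{a}\Delta$, choose $\Theta\Rightarrow\Phi\xrightarrow{a}\Psi\Rightarrow\Theta'$ with $\Delta\mathrel{\overline\lhd}\Theta'$. Then
$$v(\Gamma,\Delta)\le v(\Gamma,\Theta')\le v(\Gamma,\Psi)\le v(t,\Phi)\le v(t,\Theta).$$

Suppose finally that (1) has no entries. In may mode $v(t,s)=0$, and we are done. In must mode, $t$ has no $\tau$-transition and $s$ refuses $X=\{a:t\xrightarrow{a}\}$. Choose $\Theta\Rightarrow\Phi$ with $\Phi$ refusing $X$. Then $t$ deadlocks with every state in the support of $\Phi$, so $v(t,\Theta)\ge v(t,\Phi)=1$.

The second assertion follows by linearity and (F1). ∎

## 4. Completeness

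We use the following standard form of the minimax theorem.

**Lemma 3 (minimax).** *Let $F$ be a nonempty convex set of linear functionals on a real vector space, $x$ a vector, and $Y$ a finite set of vectors. Suppose that each $f\in F$ satisfies $f(x)\le f(y)$ for some $y\in Y$. Then some mixture $y^*$ of elements of $Y$ satisfies $f(x)\le f(y^*)$ for all $f\in F$.*

*Proof.* The convex set $C=\{(f(x)-f(y))_{y\in Y}:f\in F\}$ is disjoint from the open positive orthant of $\mathbb R^Y$. Two disjoint nonempty convex sets in $\mathbb R^Y$ can be separated by a hyperplane [12, §11]. So there is $\lambda\ne0$ with $\lambda\cdot c\le\lambda\cdot z$ for all $c\in C$ and all $z$ in that orthant.

Letting one coordinate of $z$ grow shows that $\lambda\ge0$. Letting $z\to0$ shows that $\lambda\cdot c\le0$ on $C$. Scale $\lambda$ to have sum 1, and put $y^*=\sum_y\lambda_yy$. ∎

Silent moves are handled by one observation. Define, by induction on size,

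$$W(s)=\{s\}\cup\bigcup_{s\xrightarrow{\tau}\Delta}W(\Delta),\qquad W(\Delta)=\Big\{\sum_u\Delta(u)\Phi_u:\Phi_u\in W(u)\Big\}.$$

Each $W(\Theta)$ is finite, and $\Theta\Rightarrow\Phi$ for all $\Phi\in W(\Theta)$.

Call a real function $g$ on states a *probe* if there is a test state $t$ such that, for all $s$,

$$v(t,s)=\max\big(\{g(s)\}\cup\{v(t,\Delta):s\xrightarrow{\tau}\Delta\}\big).\tag{2}$$

In words, a process running against $t$ may either stop and collect $g$, or move silently.

**Lemma 4.** *If $g$ is a probe and $\Delta\preceq\Theta$, then $g(\Delta)\le g(\Phi)$ for some $\Phi\in W(\Theta)$.*

*Proof.* We first show $v(t,s)\in g(W(s))$ by induction on $s$. The maximum in (2) is either $g(s)$, or $v(t,\Psi)$ for some $s\xrightarrow{\tau}\Psi$. In the latter case it lies in $g(W(\Psi))$ by induction and linearity.

By linearity again, $v(t,\Theta)=g(\Phi)$ for some $\Phi\in W(\Theta)$. Hence $g(\Delta)\le v(t,\Delta)\le v(t,\Theta)=g(\Phi)$. ∎

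**Proposition 5 (transfer).** *Let $\Delta\preceq\Theta$.*

*(a) In must mode, if $\Delta$ refuses $X$, then $\Theta\Rightarrow\Phi$ for some $\Phi$ refusing $X$.*

*(b) If $\Delta\xrightarrow{a}\Delta'$, then $\Theta\Rightarrow\xrightarrow{a}\Theta'$ for some $\Theta'$ with $\Delta'\preceq\Theta'$.*

*(c) If $\Delta$ is a mixture $\sum_ip_i\Delta_i$ of distributions, then $\Theta\Rightarrow\sum_ip_i\Theta_i$ for some distributions $\Theta_i$ with $\Delta_i\preceq\Theta_i$.*

*Proof.* **(a)** Let $g(s)=1$ if $s$ refuses $X$, and $g(s)=0$ otherwise. This is a probe, with $t=\Box_{a\in X}\,a.\omega$. Indeed, (1) has no entries exactly when $s$ refuses $X$, and every synchronisation pays $w=0$.

Lemma 4 gives $\Phi\in W(\Theta)$ with $g(\Phi)\ge g(\Delta)=1$. So $\Phi$ refuses $X$.

**(b)** For a test $T$, let

$$g_T(s)=\max\big(\{0\}\cup\{v(T,\Psi):s\xrightarrow{a}\Psi\}\big).$$

By (1), this is a probe. In may mode take $t=a.T$. In must mode take $t=a.T\,\Box\,(\omega\sqcap\omega)$, whose silent move supplies the entry $w=0$.

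Let $Y\subseteq E$ be the finite set of vectors

$$\mu=\sum_s\Phi(s)\mu_s,\qquad\text{where }\Phi\in W(\Theta)\text{ and, for each }s,\text{ either }\mu_s=0\text{ or }s\xrightarrow{a}\mu_s.$$

Each such $\mu$ has mass at most 1. If it has mass 1, then $\Theta\Rightarrow\Phi\xrightarrow{a}\mu$.

For each $T$, take $\Phi$ from Lemma 4 and choose each $\mu_s$ to attain $g_T(s)$. This gives $\mu\in Y$ with

$$v(T,\Delta')\le g_T(\Delta)\le g_T(\Phi)=v(T,\mu).$$

By (F2) and Lemma 3, a single mixture $\Theta'$ of elements of $Y$ satisfies $v(T,\Delta')\le v(T,\Theta')$ for all $T$.

By (F3), $m(\Theta')\ge1$. So every $\mu$ with positive weight in this mixture has mass 1. Closure under mixtures now gives $\Theta\Rightarrow\xrightarrow{a}\Theta'$.

**(c)** Where $p_i=0$, take $\Theta_i=\Delta_i$. The case of one summand is trivial. By induction and closure of $\Rightarrow$ under mixtures, it suffices to treat two summands with positive weights.

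For tests $T_1,T_2$, the function

$$g(s)=\max\{v(T_1,s),v(T_2,s)\}$$

is a probe, with $t=T_1\sqcap T_2$.

Let $Y\subseteq E\times E$ be the finite set of pairs $(\mu_1,\mu_2)$ obtained by restricting some $\Phi\in W(\Theta)$ to a set of states and to its complement. Given $T_1,T_2$, take $\Phi$ from Lemma 4 and divide its states according to whether $v(T_1,s)\ge v(T_2,s)$. This gives $(\mu_1,\mu_2)\in Y$ with

$$v(T_1,p_1\Delta_1)+v(T_2,p_2\Delta_2)\le g(\Delta)\le g(\Phi)=v(T_1,\mu_1)+v(T_2,\mu_2).$$

By (F2) and Lemma 3, applied in $E\times E$, a single mixture $(\nu_1,\nu_2)$ of elements of $Y$ satisfies

$$v(T_1,p_1\Delta_1)+v(T_2,p_2\Delta_2)\le v(T_1,\nu_1)+v(T_2,\nu_2)\qquad\text{for all }T_1,T_2.$$

The $\nu_i$ are nonnegative, and $\Theta\Rightarrow\nu_1+\nu_2$ by closure under mixtures.

Now use (F3) twice. Letting one of the two tests pay 0 gives $p_i\,v(T,\Delta_i)\le v(T,\nu_i)$ for all $T$ and $i=1,2$. Letting $T$ pay the mass then gives $p_i\le m(\nu_i)$. Both sides sum to 1 over $i$, so $m(\nu_i)=p_i$. Put $\Theta_i=\nu_i/p_i$. ∎

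**Proof that (T) implies (S).** Let $s\mathrel{\mathcal R}\Theta$ mean $s\preceq\Theta$. Applying (c) to $\Delta=\sum_s\Delta(s)\,s$ gives

$$\Delta\preceq\Theta\quad\text{implies}\quad\Theta\Rightarrow\Theta'\text{ and }\Delta\mathrel{\overline{\mathcal R}}\Theta'\text{ for some }\Theta'.\tag{3}$$

It remains to see that $\mathcal R$ is a simulation. Let $s\preceq\Theta$.

- If $s\xrightarrow{\tau}\Delta$, then $\Delta\preceq s\preceq\Theta$ by (F1), and (3) applies.
- If $s\xrightarrow{a}\Delta$, apply (b) and then (3).
- In must mode, refusals are matched by (a). ∎

This completes the proof that may testing is simulation and must testing is failure simulation.

**Action-based testing.** In [1] the result is also proved for tests that succeed only by executing $\omega$. In that variant, (1) applies to every $t$, with an extra entry $w$ when $t\xrightarrow{\omega}$. Facts (F1)–(F3) still hold, and the proof needs two changes. In Lemma 2, the extra entry is at most $v(t,\Theta)$, because it is available at every process state. In Proposition 5(b), the must-mode test becomes $a.T\,\Box\,\omega$. So the action-based preorders also equal $\sqsubseteq_S$ and $\sqsubseteq_{FS}$.

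## 5. The modal characterisation

**(T) implies (L).** We show by induction on $\varphi$ that $\Delta\preceq\Theta$ and $\Delta\models\varphi$ imply $\Theta\models\varphi$. Conjunction is immediate.

In each other case, the witness for $\Delta\models\varphi$ begins with a move $\Delta\Rightarrow\Delta_0$, and $\Delta_0\preceq\Theta$ by (F1). For $\mathbf{ref}(X)$, apply Proposition 5(a). For $\bigoplus$, apply 5(c) and the induction hypothesis.

For $\langle a\rangle\psi$, we have $\Delta_0\xrightarrow{a}\Delta_1\Rightarrow\Delta_2\models\psi$. By 5(b) and (F1), $\Theta\overset{a}{\Rightarrow}\Theta'$ with $\Delta_2\preceq\Delta_1\preceq\Theta'$. So $\Theta'\models\psi$ by induction.

**(L) implies (S).** Put $\varphi_\Delta=\bigoplus_s\Delta(s)\chi_s$, with $s$ ranging over the support of $\Delta$. Here $\chi_s$ is the conjunction of:

- $\langle a\rangle\varphi_\Psi$ for each $s\xrightarrow{a}\Psi$;
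- $\varphi_\Psi$ for each $s\xrightarrow{\tau}\Psi$;
- in must mode, $\mathbf{ref}(X)$ for each $X$ that $s$ refuses.

Induction on size gives $s\models\chi_s$ and $\Delta\models\varphi_\Delta$.

Let $s\mathrel{\mathcal R}\Theta$ mean $\Theta\models\chi_s$. By the semantics of $\bigoplus$, if $\Theta\models\varphi_\Delta$ then $\Theta\Rightarrow\Theta'$ for some $\Theta'$ with $\Delta\mathrel{\overline{\mathcal R}}\Theta'$. The conjuncts of $\chi_s$ therefore give exactly the clauses that make $\mathcal R$ a simulation. Finally, (L) gives $\Theta\models\varphi_\Delta$, and hence (S).

Theorem 1 is proved. ∎

## 6. The axiomatisations

As in [1], the axioms concern processes without $|_A$, and all processes in this section are of that kind. Derivations use reflexivity, transitivity and monotonicity of the operators.

The common equations are:

- **(P)** $P\oplus_pP=P$, $\ P\oplus_pQ=Q\oplus_{1-p}P$, and $(P\oplus_pQ)\oplus_qR=P\oplus_{pq}(Q\oplus_{(1-p)q/(1-pq)}R)$.
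- **(I)** $\sqcap$ is idempotent, commutative and associative.
- **(E)** $\Box$ is commutative and associative, with unit $\mathbf 0$.
- **(EI)** $a.P\,\Box\,a.Q=a.P\sqcap a.Q$.
- **(D1)** $P\,\Box\,(Q\oplus_pR)=(P\,\Box\,Q)\oplus_p(P\,\Box\,R)$.
- **(D2)** $a.P\,\Box\,(Q\sqcap R)=(a.P\,\Box\,Q)\sqcap(a.P\,\Box\,R)$.
- **(D3)** $P\,\Box\,Q=(P_1\Box Q)\sqcap(P_2\Box Q)\sqcap(P\Box Q_1)\sqcap(P\Box Q_2)$, where $P$ is $P_1\sqcap P_2$ and $Q$ is $Q_1\sqcap Q_2$.

The may theory adds:

- **(May0)** $a.P\,\Box\,b.Q=a.P\sqcap b.Q$.
- **(May1)** $P\sqsubseteq P\sqcap Q$.
- **(May2)** $\mathbf 0\sqsubseteq P$.
- **(May3)** $a.(P\oplus_pQ)\sqsubseteq a.P\oplus_pa.Q$.

The must theory instead adds:

- **(Must1)** $P\sqcap Q\sqsubseteq Q$.
- **(Must2)** If $R$ refuses $\mathit{Act}\setminus\{a_i:i\in I\}$, then
$$R\sqcap\mathop{\sqcap}_{i\in I}\ \bigoplus_{j\in J_i}p_{ij}(a_i.Q_{ij}\,\Box\,P_{ij})\ \sqsubseteq\ \mathop{\Box}_{i\in I}\ a_i.\bigoplus_{j\in J_i}p_{ij}Q_{ij}.$$

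For $I=\emptyset$, (Must2) reads $R\sqsubseteq\mathbf 0$, which already follows from (E) and (P).

**Theorem 6.** *$P\sqsubseteq_{\rm may}Q$ iff $P\sqsubseteq Q$ is derivable in the may theory. Likewise, $P\sqsubseteq_{\rm must}Q$ iff $P\sqsubseteq Q$ is derivable in the must theory.*

*Proof.* In may mode, let $P\le Q$ mean that $P\sqsubseteq Q$ is derivable. In must mode, let it mean that $Q\sqsubseteq P$ is derivable. Write $\equiv$ for derivability in both directions. We show that $\le$ equals $\preceq$.

**Soundness.** We have $s\preceq\Theta$ whenever the following three conditions hold:

- Each $s\xrightarrow{\tau}\Delta$ has $\Delta\preceq\Theta$.
- Each $s\xrightarrow{a}\Delta$ has a match $\Theta\overset{a}{\Rightarrow}\Theta'$ with $\Delta\preceq\Theta'$.
- In must mode, each set refused by $s$ is refused by some $\Phi$ with $\Theta\Rightarrow\Phi$.

Indeed, since (T) implies (S), adding $(s,\Theta)$ to $\lhd$ then gives a simulation.

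This criterion shows that prefixing is monotone. With (F1), it also shows that $P\sqcap Q$ is a least upper bound of $P$ and $Q$, so $\sqcap$ is monotone. Linearity makes $\oplus_p$ monotone.

For $\Box$, note that $\Theta\Rightarrow\Phi$ implies $\Theta\Box u\Rightarrow\Phi\Box u$. It follows that $\lhd\cup\{(s\Box u,\Theta\Box u):s\lhd\Theta\}$ is a simulation: moves of $s$ are matched as before, moves of $u$ are copied, and $s\Box u$ refuses $X$ iff both arguments do. Theorem 1, linearity and symmetry then make $\Box$ monotone.

Now consider the axioms.

- The two sides of (P) and of (D1) denote the same distribution.
- The state instances of each law in (E), read in either direction, form a simulation together with the identity. Linearity gives the general instances.
- (I), (May1) and (Must1) hold because $\sqcap$ is a least upper bound.
- The left side of (D3) has only silent moves, to the four terms on the right. By the criterion it is their least upper bound.
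- The remaining axioms follow from the criterion and the least upper bound property. Every visible transition is matched by a weak transition with the same target. Refusals arise only in (EI), where $a.P$, $a.Q$ and $a.P\Box a.Q$ refuse the same sets, and in (Must2), where $R$ matches them.

**Completeness.** The laws (P) reorder, rebracket and merge probabilistic summands. So terms with the same distribution are provably equal, and we may use distributions as terms. By (I) and either (May1) or (Must1), $\sqcap$ is a least upper bound for $\le$.

Call a state *stable* if it has no $\tau$-transition. By (E), a stable state is provably the external choice of the prefixes that give its transitions. We need three more syntactic facts.

**(A)** *If $\Theta\Rightarrow\Phi$, then $\Phi\le\Theta$.* A single silent step replaces a subterm $P\sqcap Q$ by $P$ or $Q$ inside a $\Box$-context. Now take mixtures and iterate.

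**(B)** *If $\Phi\xrightarrow{a}\Psi$, then $\Phi\equiv\bigoplus_jp_j(a.Q_j\Box P_j)$ and $\Psi\equiv\bigoplus_jp_jQ_j$ for suitable $p_j,P_j,Q_j$.* Apply (E) to each state in the decomposition of $\Phi$.

**(C)** *An unstable state $s$ is provably equal to the internal choice $U$ of its $\tau$-successors.*

By (A), $U\le s$. For the converse, use induction on $s$. Only the case $s=s_1\Box s_2$ needs an argument. If one argument is stable, expand the other by induction, and use (D2) to move the prefixes of the stable one inside, one at a time.

Otherwise, induction gives $s_1\equiv\mathop{\sqcap}_{i\in I}P_i$ and $s_2\equiv\mathop{\sqcap}_{j\in J}Q_j$, taken over their $\tau$-successors. We show

$$\Big(\mathop{\sqcap}_{i\in I'}P_i\Big)\,\Box\,\Big(\mathop{\sqcap}_{j\in J'}Q_j\Big)\le U$$

for nonempty $I'\subseteq I$ and $J'\subseteq J$, by induction on $|I'|+|J'|$. If $I'=\{i\}$, the left side is at most $P_i\Box s_2\le U$. The case $|J'|=1$ is symmetric. Otherwise split both index sets and apply (D3). This proves (C).

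We now show that $\Delta\preceq\Theta$ implies $\Delta\le\Theta$, by induction on the largest size of a state in the support of $\Delta$. By Proposition 5(c) and (A), we may assume that $\Delta$ is a single state $s$.

If $s$ is unstable, each $\tau$-successor $\Delta'$ satisfies $\Delta'\preceq s\preceq\Theta$. So $\Delta'\le\Theta$ by induction, and (C) gives $s\le\Theta$.

If $s$ is stable, write $s\equiv\Box_i\,a_i.P_i$, where $s\xrightarrow{a_i}P_i$ are its transitions. Proposition 5(b) gives $\Theta\Rightarrow\Phi_i\xrightarrow{a_i}\Psi_i$ with $P_i\preceq\Psi_i$. By induction, $s\le\Box_i\,a_i.\Psi_i$. It remains to bound this term by $\Theta$.

- *Must mode.* Proposition 5(a) gives $\Theta\Rightarrow R$, where $R$ refuses all actions other than the $a_i$. By (B), (Must2) and (A),
$$\Box_i\,a_i.\Psi_i\le R\sqcap\mathop{\sqcap}_i\Phi_i\le\Theta.$$
- *May mode.* By (B), (May3), (E) and (May2), we have $a_i.\Psi_i\le\Phi_i$. By (A), $\Phi_i\le\Theta$. The laws (May0) and (D2) turn a nonempty external choice of prefixes into their internal choice, so $\Box_i\,a_i.\Psi_i\le\Theta$. The empty choice is covered by (May2). ∎
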